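# A short proof of Ketterer's stability theorem for integral Ricci curvature bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ketterer proved that weighted Riemannian manifolds whose $N$-Ricci curvature below $K$ tends to zero locally in $L^p$, $p>N/2$, subconverge to a $CD(K,N)$ space. We give a short proof. One elementary ODE lemma yields one transport inequality, and that inequality gives both the compactness and the curvature-dimension condition. The same argument covers every $K\in\mathbb R$ and the endpoint $N=2$, $p=1$.

## 1. Introduction

A *weighted manifold* is a complete connected Riemannian manifold $M^n$ with a measure $m=e^{-V}\mathrm{vol}$, where $V$ is smooth. For $N\ge n$ put
$$\mathrm{Ric}_N=\mathrm{Ric}+\nabla^2V-\frac{dV\otimes dV}{N-n}.$$
If $N=n$, then $V$ is required to be constant and the last term is omitted. Throughout we fix
$$K\in\mathbb R,\qquad N\ge 2,\qquad\text{and either}\quad p>N/2\quad\text{or}\quad (N,p)=(2,1).$$

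**Theorem 1** (Ketterer [12, Theorem 1.2]). *Let $(M_i,m_i,o_i)$ be pointed weighted manifolds of dimension at most $N$ with $m_i(B_1(o_i))=1$. Suppose that $\mathrm{Ric}_N\ge\kappa_i$ on $M_i$, where $\kappa_i$ is continuous, and that*
$$E_i(R):=\int_{B_R(o_i)}(\kappa_i-K)_-^p\,dm_i\longrightarrow0\qquad\text{for every }R>0 .$$
*Then a subsequence converges in the pointed measured Gromov–Hausdorff sense, and hence in the pointed measured Gromov sense, to a $CD(K,N)$ space $(X,d,m,o)$ with $m(B_1(o))=1$.*

Ketterer writes the hypothesis $\mathrm{Ric}_N\ge\kappa_i$ as $CD(\kappa_i,N)$. On weighted manifolds the two conditions are equivalent [11]. His $\varepsilon$–$\delta$ version for compact manifolds is Corollary 4 below.

### Previous work

Petersen and Wei [16] proved volume comparison and precompactness under integral Ricci bounds, and Aubry [3] treated $K>0$.

To my knowledge, the only proof of the full Theorem 1 is Ketterer's. It has five parts:

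1. a Bishop–Gromov estimate, proved by spherical disintegration, which gives compactness;
2. estimates for distortion coefficients with variable curvature, based on the Petersen–Wei–Aubry lemma;
3. a disintegration over level sets of Kantorovich potentials, using the area and coarea formulas, rectifiability, and a theorem of Cavalletti;
4. an adaptation of Sturm's stability proof [18];
5. for $K>0$, a further argument through the measure contraction property, Bonnet–Myers, and uniqueness of antipodal points.

Carron, Mondello and Tewodrose [5, 6] obtain the stronger conclusion $RCD(0,n)$ for limits of unweighted manifolds whose Kato constants tend to zero. Passing from $L^p$ bounds to Kato bounds requires heat kernel estimates [17]. Moreover, the Kato constant is a supremum over the whole manifold, which the local hypothesis of Theorem 1 does not control. We do not address the $RCD$ condition here.

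Caputo, Nobili and Rossi [4] prove Bishop–Gromov and Myers estimates under integral bounds on nonsmooth spaces. The local stability theorem of Ambrosio, Nobili, Renzi and Vitillaro [2] assumes locally uniform lower curvature bounds.

### What is new

The contribution of this note is the proof, which rests on two observations.

* **A two-point estimate whose error carries the weight $\min(s,1-s)$** (Lemma 2). This weight absorbs the factor of the transport Jacobian in the direction of motion. The total error is then bounded by $\int(\kappa-K)_-^p\,dm$ using only Fubini's theorem. This replaces parts 2 and 3.
* **A transport inequality in which the reference measure enters through a test function instead of an entropy** (Proposition 3). Testing it on balls gives compactness. Testing it on continuous functions lets it pass to the limit by the portmanteau theorem. The infinite coefficients that occur for $K>0$ are handled by Fatou's lemma. This replaces parts 1, 4 and 5.

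Several ideas are borrowed. Differentiating a $(2p-1)$-th power to exploit $p>N/2$ is due to Petersen and Wei [16]. Splitting off the direction of motion is standard [18, 19]. The form of inequality (9) below is modelled on the measure contraction property [15, 18]. Recording densities as extra coordinates is the usual Young measure device, as in [1, §5.4].

### Notation

Geodesics $\gamma:[0,1]\to X$ are minimizing and have constant speed $\theta=d(\gamma_0,\gamma_1)$. We write $e_t(\gamma)=\gamma_t$. An *optimal plan* from $\mu_0$ to $\mu_1$ is a probability measure $\Pi$ on geodesics such that $(e_0,e_1)_\#\Pi$ is a $W_2$-optimal coupling of $\mu_0$ and $\mu_1$.

For $\lambda<\pi^2$, let
$$\sigma_\lambda(t)=\frac{\sin(t\sqrt\lambda)}{\sin\sqrt\lambda}$$
be the solution of $\sigma''+\lambda\sigma=0$ with $\sigma(0)=0$ and $\sigma(1)=1$. For $\lambda\ge\pi^2$ and $0<t<1$, put $\sigma_\lambda(t)=\infty$.

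Given $\mu_0=\rho_0m$, $\mu_1=\rho_1m$ and $0<t<1$, define the following functions of $\gamma$:
$$\Phi_t(\nu,\lambda)=\left[\Big(\frac{(1-t)\,\sigma_\lambda(1-t)^{\nu-1}}{\rho_0(\gamma_0)}\Big)^{1/\nu}+\Big(\frac{t\,\sigma_\lambda(t)^{\nu-1}}{\rho_1(\gamma_1)}\Big)^{1/\nu}\right]^{\nu},\qquad H_{t,\nu}=\Phi_t\Big(\nu,\frac{K\theta^2}{\nu-1}\Big).$$
In the usual notation, $H_{t,\nu}^{1/\nu}=\tau^{(1-t)}_{K,\nu}(\theta)\rho_0(\gamma_0)^{-1/\nu}+\tau^{(t)}_{K,\nu}(\theta)\rho_1(\gamma_1)^{-1/\nu}$.

We use the Lott–Sturm–Villani condition $CD(K,N)$ [13, 18] in the same form as [12]. It requires that any two absolutely continuous probability measures with bounded support be joined by an optimal plan $\Pi$ with $(e_t)_\#\Pi=\rho_tm$ and
$$\int H_{t,\nu}^{1/\nu}\,d\Pi\le\int\rho_t^{1-1/\nu}\,dm\qquad(0<t<1,\ \nu\ge N).\tag{1}$$
This forces the coefficients to be finite $\Pi$-a.e., so the corresponding statements at $t=0,1$ are identities.

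### Background

We use two classical facts. Neither involves a curvature bound.

**Fact A** (smooth optimal transport; [14], [7, §§4–6], see also [19, Chapters 11–14]). *Let $\rho_0m$ and $\rho_1m$ be compactly supported probability measures on a weighted manifold. They are joined by an optimal plan $\Pi$, induced by transport maps $\gamma_0\mapsto\gamma_t$, and $(e_t)_\#\Pi=\rho_tm$ for all $t$.*

*For $\Pi$-a.e. $\gamma$, the differential $A(t)$ of the transport map at $\gamma_0$, written in a parallel orthonormal frame, solves the Jacobi equation $A''+\mathcal RA=0$. Moreover $A(0)=\mathrm{Id}$, $A'(0)$ is symmetric, and $\det A>0$ on $[0,1]$. The jointly measurable function*
$$J_\gamma(t)=\frac{e^{V(\gamma_0)-V(\gamma_t)}\det A(t)}{\rho_0(\gamma_0)}$$
*satisfies, for each $t\in[0,1]$, $J_\gamma(t)=1/\rho_t(\gamma_t)$ for $\Pi$-a.e. $\gamma$.*

In particular, for every Borel function $f\ge0$,
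$$\int f(\gamma_t)J_\gamma(t)\,d\Pi=\int_{\{\rho_t>0\}}f\,dm\le\int f\,dm.\tag{2}$$

**Fact B** (Gromov's compactness criterion; [10, §6], see also [9, §3]). *Let $(M_i,o_i)$ be proper pointed metric spaces. Suppose that for all $R,r>0$ the cardinality of $r$-separated subsets of $B_R(o_i)$ is bounded independently of $i$. Then a subsequence embeds isometrically in one proper metric space $Z$, with $o_i\to o\in Z$.*

## 2. A one-dimensional lemma

**Lemma 2.** *Let $a\ge1$, $p\ge(a+1)/2$, $\varepsilon>0$ and $c\ge0$, with $c>0$ if $a>1$. Let $\lambda$ lie in a compact set $I\subset(-\infty,\pi^2)$. Suppose that $u\in C^2([0,1])$ is positive, $q\ge0$ is continuous, and*
$$\frac{u''}{u}+\lambda+\varepsilon+c\Big(\frac{u'}{u}\Big)^2\le q.\tag{3}$$
*Put $w(t)=\sigma_\lambda(1-t)u(0)+\sigma_\lambda(t)u(1)$. Then, with $C=C(a,p,\varepsilon,c,I)$,*
$$\big(w(t)-u(t)\big)_+^a\le C\int_0^1\min(s,1-s)\,q^pu^a\,ds\qquad(0\le t\le1).$$

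*Proof.* The function $\phi(s)=\sigma_\lambda(s)+\sigma_\lambda(1-s)$ is a positive solution of $\phi''+\lambda\phi=0$, and $\phi$, $1/\phi$ and $|\phi'|$ are bounded in terms of $I$. Consider the Wronskian
$$\omega=u'\phi-u\phi',\qquad \omega'=\phi\,(u''+\lambda u).$$

At a point where $\omega'>0$, inequality (3) gives
$$\omega'\le Cqu\qquad\text{and}\qquad \varepsilon+c(u'/u)^2\le q.$$
If $a>1$, then $c>0$, and the second inequality gives $|\omega|\le Cq^{1/2}u$. So for every $a\ge1$ we have, at such a point,
$$|\omega|^{a-1}\omega'\le Cq^{(a+1)/2}u^a\le Cq^pu^a,$$
where the last step uses $q\ge\varepsilon$. The resulting bound is trivial where $\omega'\le0$, so it holds everywhere.

The integral of $|z|^{a-1}$ over an interval of length $\ell$ is at least $\frac2a(\ell/2)^a$. Integrating the bound therefore gives
$$\big(\omega(s)-\omega(r)\big)_+^a\le C\int_r^sq^pu^a\qquad(r\le s).\tag{4}$$

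The function $D=(w-u)/\phi$ vanishes at $0$ and $1$. If $D\le0$ there is nothing to prove. Otherwise $D$ attains a positive maximum at an interior point $r$. By the symmetry $s\mapsto1-s$ we may assume $r\ge\frac12$.

The Wronskian of $w$ and $\phi$ is constant and $D'(r)=0$, so $-\phi^2D'=\omega-\omega(r)$. Jensen's inequality, (4) and Fubini's theorem give
$$D(r)^a=\Big(\int_r^1\frac{\omega(s)-\omega(r)}{\phi(s)^2}\,ds\Big)^a\le C\int_r^1\big(\omega(s)-\omega(r)\big)_+^a\,ds\le C\int_r^1(1-s)\,q^pu^a\,ds.$$
Since $w-u\le CD(r)$, and $1-s=\min(s,1-s)$ on $[r,1]$, the lemma follows. ∎

## 3. The transport inequality

For $\varepsilon>0$ put
$$a=\min(N+\varepsilon,\,2p)-1,\qquad \lambda(\theta)=\min\Big(\frac{K\theta^2}{a},\,\pi^2\Big)-\varepsilon,\qquad G_{t,\varepsilon}=\Phi_t\big(a+1,\lambda(\theta)\big).$$
The coefficients in $G_{t,\varepsilon}$ are finite and continuous in $\theta$. Moreover,
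$$G_{t,\varepsilon}\to H_{t,N}\quad\text{pointwise as }\varepsilon\downarrow0.\tag{5}$$
This includes the case $K\theta^2\ge(N-1)\pi^2$, where $\lambda(\theta)$ tends to $\pi^2$ from below and the limit is $\infty$.

**Proposition 3.** *Let $M$ be a weighted manifold of dimension $n\le N$ with $\mathrm{Ric}_N\ge K-k$, where $k\ge0$ is continuous. Let $\rho_0m$ and $\rho_1m$ be probability measures concentrated in $B_R(o)$, and let $\Pi$ be the plan of Fact A. Then for $0<t<1$ and every Borel function $f:M\to[0,1]$,*
$$\Big(\int f(\gamma_t)\,G_{t,\varepsilon}\,d\Pi\Big)^{1/a}\le\Big(\int f\,dm\Big)^{1/a}+C\Big(\int_{B_{2R}(o)}k^p\,dm\Big)^{1/a},\tag{6}$$
*where $C=C(K,N,p,\varepsilon,R)$.*

*Proof.* Fix a geodesic $\gamma$ as in Fact A and write $J=J_\gamma$. The geodesic has length $\theta<2R$ and stays in $B_{2R}(o)$.

*Splitting the Jacobian.* Choose the frame so that $\dot\gamma$ is a multiple of its first vector. Then $\mathcal R_{11}=0$ and $\operatorname{tr}\mathcal R=\mathrm{Ric}(\dot\gamma,\dot\gamma)$. The matrix $U=A'A^{-1}$ solves $U'+U^2+\mathcal R=0$, and it is symmetric because $U(0)$ and $\mathcal R$ are. Hence
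$$U_{jj}'+U_{jj}^2+\mathcal R_{jj}\le0\qquad(1\le j\le n).$$
The case $j=1$ says that $L(s)=\exp\int_0^sU_{11}$ is concave.

Put $v=V\circ\gamma$ and $y=\log(J/L)$, so that $y'=\sum_{j\ge2}U_{jj}-v'$. Summing over $j\ge2$ and applying Cauchy–Schwarz gives
$$-y''\ge\sum_{j\ge2}U_{jj}^2+\frac{(v')^2}{N-n}+\mathrm{Ric}_N(\dot\gamma,\dot\gamma)\ge\frac{(y')^2}{N-1}+\big(K-k(\gamma_s)\big)\theta^2,$$
where the term with $v'$ is absent if $N=n$.

Define $u=e^{y/a}$, so that $J=Lu^a$. The last inequality becomes
$$\frac{u''}u+\frac{K\theta^2}a+c\Big(\frac{u'}u\Big)^2\le q,\qquad c=\frac{a+1-N}{N-1},\qquad q(s)=\frac{\theta^2k(\gamma_s)}a.$$
Thus (3) holds with $\lambda=\lambda(\theta)$, which ranges over a compact subset of $(-\infty,\pi^2)$ for $0\le\theta\le2R$. Also $c>0$ unless $(N,p)=(2,1)$, and in that case $c=0$ and $a=1$. So Lemma 2 applies. Let $w$ be as in that lemma.

*The estimate along $\gamma$.* We have $1/\rho_j(\gamma_j)=L(j)u(j)^a$ for $j=0,1$. Hölder's inequality for a sum of two terms, followed by concavity of $L$, gives
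$$G_{t,\varepsilon}\le\big((1-t)L(0)+tL(1)\big)\,w(t)^a\le L(t)\,w(t)^a.$$
Since $L$ is positive and concave, $\min(s,1-s)\,L(t)\le L(s)$ for all $s\in[0,1]$. Lemma 2 therefore gives
$$L(t)\big(w(t)-u(t)\big)_+^a\le C\int_0^1q^pLu^a\,ds\le C\int_0^1k(\gamma_s)^pJ(s)\,ds.$$
Writing $w\le u+(w-u)_+$, we obtain
$$G_{t,\varepsilon}^{1/a}\le J(t)^{1/a}+C\Big(\int_0^1k(\gamma_s)^pJ(s)\,ds\Big)^{1/a}.\tag{7}$$

*Integration.* Take the $L^a$ norm of (7) with respect to $f(\gamma_t)\,d\Pi$ and apply Minkowski's inequality. By (2), Fubini's theorem and $f\le1$,
$$\int f(\gamma_t)J(t)\,d\Pi\le\int f\,dm,\qquad \int f(\gamma_t)\int_0^1k(\gamma_s)^pJ(s)\,ds\,d\Pi\le\int_{B_{2R}(o)}k^p\,dm.$$
This is (6). ∎

## 4. Proof of Theorem 1

We apply Proposition 3 on $M_i$ with $k=(\kappa_i-K)_-$.

### Step 1. Compactness

Let $0<r\le1\le R$ and $x\in B_R(o_i)$. Let $\mu_0$ and $\mu_1$ be the normalized restrictions of $m_i$ to $B_{r/2}(x)\cap B_R(o_i)$ and to $B_R(o_i)$. Take $t=r/(4R)$ and $\varepsilon=1$.

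For $\Pi$-a.e. $\gamma$ we have $\gamma_t\in B_r(x)$ and
$$G_{t,1}\ge t\,\sigma_{\lambda(\theta)}(t)^a\,m_i(B_R(o_i))\ge b\,m_i(B_R(o_i)),$$
where $b=b(K,N,p,r,R)>0$. So (6), with $f$ the indicator function of $B_r(x)$, gives
$$\big(b\,m_i(B_R(o_i))\big)^{1/a}\le m_i(B_r(x))^{1/a}+C\,E_i(2R)^{1/a}.$$
Use this first with $x=o_i$ and $r=1$, and then for general $x$ and $r$ together with $m_i(B_R(o_i))\ge1$. We get
$$\sup_i\,m_i(B_R(o_i))<\infty,\qquad \liminf_{i\to\infty}\ \inf_{x\in B_R(o_i)}m_i(B_r(x))>0.\tag{8}$$

The $r$-balls around the points of a $2r$-separated subset of $B_R(o_i)$ are disjoint and lie in $B_{R+1}(o_i)$. So (8) bounds the cardinality of such a subset for large $i$. The finitely many other indices cause no difficulty, because each $M_i$ is proper.

By Fact B we may pass to a subsequence and assume that all $M_i$ lie in a proper space $Z$, with $o_i\to o$. By the upper bound in (8), a further subsequence satisfies $m_i\to m$ against $C_c(Z)$, for some Radon measure $m$. Put $X=\operatorname{supp}m$.

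Every point of $X$ is a limit of points $x_i\in M_i$. Conversely, by the lower bound in (8), every accumulation point of a sequence $x_i\in M_i$ lies in $X$. In particular $o\in X$, and $(M_i,m_i,o_i)\to(X,m,o)$ in the pointed measured Gromov–Hausdorff sense.

### Step 2. A limit plan

Let $\mu_j=\rho_jm$, $j=0,1$, be probability measures with bounded support. Choose $R$ so that both supports lie in the open ball $B=B_{R-1}(o)$ of $Z$.

For a probability density $\rho$ with respect to $m$, consider the measure on its graph,
$$[\rho,m]=(\mathrm{id},\rho)_\#(\rho m)\in\mathcal P\big(Z\times[0,\infty)\big).$$
We claim that for large $i$ there are probability densities $\rho_j^i$ on $M_i$, vanishing outside $B$, such that
$$[\rho_j^i,m_i]\to[\rho_j,m]\quad\text{weakly}.$$
If $\rho_j\in C_c(B)$, take $\rho_j^i=\rho_j/\int\rho_j\,dm_i$. In general, choose probability densities $g_l\in C_c(B)$ converging to $\rho_j$ in $L^1(m)$ and $m$-a.e. Then $[g_l,m]\to[\rho_j,m]$ by dominated convergence. Weak convergence is metrizable, so a diagonal sequence proves the claim.

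For large $i$ we have $B\cap M_i\subset B_R(o_i)$. Let $\Pi_i$ be the plan of Fact A from $\rho_0^im_i$ to $\rho_1^im_i$, and let $\widehat\Pi_i$ be its image under
$$\gamma\mapsto\big(\gamma,\ \rho_0^i(\gamma_0),\ \rho_1^i(\gamma_1)\big)\in\Gamma\times[0,\infty)^2 .$$
Here $\Gamma$ is the set of geodesics of $Z$ with endpoints in $\overline B$. It is compact by Arzelà–Ascoli.

Write $(\gamma,r_0,r_1)$ for the coordinates. The law of $(\gamma_j,r_j)$ under $\widehat\Pi_i$ is $[\rho_j^i,m_i]$, which converges. So the sequence $\widehat\Pi_i$ is tight, and a subsequence converges weakly to some $\widehat\Pi$. Let $\Pi$ be its marginal on $\Gamma$. Then:

* The law of $(\gamma_j,r_j)$ under $\widehat\Pi$ is $[\rho_j,m]$. Hence $(e_j)_\#\Pi=\mu_j$, and $r_j=\rho_j(\gamma_j)$ holds $\widehat\Pi$-a.e.
* Every $\gamma\in\operatorname{supp}\Pi$ is a limit of geodesics of the $M_i$, so it lies in $X$.
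* The plan $\Pi$ is optimal, because $\int\theta^2d\Pi=\lim W_2^2(\rho^i_0m_i,\rho^i_1m_i)=W_2^2(\mu_0,\mu_1)$.

### Step 3. Passing to the limit

Fix $t\in(0,1)$, $\varepsilon>0$ and $f\in C_c(Z)$ with $0\le f\le1$. Regard $G_{t,\varepsilon}$ as a function of $(\gamma,r_0,r_1)$ by substituting $r_j$ for $\rho_j(\gamma_j)$. With the conventions $1/0=\infty$ and $0\cdot\infty=0$, the function $f(\gamma_t)G_{t,\varepsilon}$ is nonnegative and lower semicontinuous. The portmanteau theorem, (6) and $E_i(2R)\to0$ give
$$\int f(\gamma_t)\,G_{t,\varepsilon}\,d\Pi\le\liminf_{i\to\infty}\int f(\gamma_t)\,G_{t,\varepsilon}\,d\widehat\Pi_i\le\int f\,dm.$$
The plan $\Pi$ does not depend on $t$, $\varepsilon$ or $f$. Let $\varepsilon\downarrow0$, using (5) and Fatou's lemma. Since $f$ is arbitrary, we obtain an inequality between measures:
$$(e_t)_\#\big(H_{t,N}\,\Pi\big)\le m\qquad(0<t<1).\tag{9}$$

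### Step 4. The curvature-dimension condition

Since $H_{t,N}>0$ $\Pi$-a.e., (9) shows that $(e_t)_\#\Pi$ has a density $\rho_t$ with respect to $m$. Since $m$ is finite on bounded sets, (9) also shows that $H_{t,N}<\infty$ $\Pi$-a.e. Thus $K\theta^2<(N-1)\pi^2$ for $\Pi$-a.e. $\gamma$.

We recall why $H_{t,\nu}\le H_{t,N}$ for $\nu\ge N$. Put $\beta_t=\big(\sigma_{K\theta^2/(\nu-1)}(t)/t\big)^{\nu-1}$. Then $H_{t,\nu}$ is the power mean of $\beta_{1-t}/\rho_0(\gamma_0)$ and $\beta_t/\rho_1(\gamma_1)$, with exponent $1/\nu$ and weights $1-t$ and $t$. By Euler's product for the sine,
$$\log\frac{\sigma_\lambda(t)}t=\sum_{j\ge1}\log\frac{j^2\pi^2-t^2\lambda}{j^2\pi^2-\lambda}.$$
Each term is convex in $\lambda<\pi^2$ and vanishes at $\lambda=0$. So $\beta_t$ is nonincreasing in $\nu$. Power means increase with their exponent, and the claim follows.

Hölder's inequality and (9) now give, for every $\nu\ge N$,
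$$\int H_{t,\nu}^{1/\nu}d\Pi\le\Big(\int H_{t,N}\,\rho_t(\gamma_t)^{1-1/\nu}d\Pi\Big)^{1/\nu}\Big(\int\rho_t(\gamma_t)^{-1/\nu}d\Pi\Big)^{1-1/\nu}\le\int\rho_t^{1-1/\nu}dm .$$
This is (1), so $X$ is a $CD(K,N)$ space.

Finally, weak convergence gives $m(B_1(o))\le1\le m(\{d(o,\cdot)\le1\})$. Spheres of positive radius in a $CD(K,N)$ space have measure zero [18, Theorem 2.3], so $m(B_1(o))=1$. ∎

## 5. The compact version

Let $\mathbb D$ denote Sturm's transport distance between metric probability spaces. It is the infimum of $W_2$ over isometric embeddings into a common space.

**Corollary 4** ([12, Theorem 1.1]). *For all $D,\eta>0$ there is $\delta=\delta(K,N,p,D,\eta)>0$ with the following property. Let $M$ be a compact weighted manifold with $m(M)=1$, $\dim M\le N$, $\operatorname{diam}M\le D$ and $\mathrm{Ric}_N\ge\kappa$, where $\kappa$ is continuous. If*
$$(\operatorname{diam}M)^2\,\|(\kappa-K)_-\|_{L^p(m)}<\delta,$$
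*then $\mathbb D(M,X)<\eta$ for some $CD(K,N)$ space $X$.*

*Proof.* After rescaling distances, and $K$ and $\eta$ accordingly, we may assume $D<1$. Then every unit ball has measure $1$. Suppose that $M_i$ are counterexamples with $\delta=1/i$.

If $\operatorname{diam}M_i\to0$ along a subsequence, that subsequence converges in $\mathbb D$ to a point, which satisfies (1). Otherwise $\|(\kappa_i-K)_-\|_{L^p(m_i)}\to0$, and Theorem 1 gives a subsequence with a $CD(K,N)$ limit. The measures converge weakly within a compact subset of $Z$, hence in $W_2$, so the spaces converge in $\mathbb D$. Both cases contradict the choice of the $M_i$. ∎

## References

General background on Gromov–Hausdorff convergence can be found in [8].

1. L. Ambrosio, N. Gigli, G. Savaré, *Gradient Flows in Metric Spaces and in the Space of Probability Measures*, 2nd ed., Birkhäuser, 2008.
2. L. Ambrosio, F. Nobili, F. Renzi, F. Vitillaro, *Stability of local Riemannian Ricci curvature lower bounds*, arXiv:2607.27008.
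3. E. Aubry, *Finiteness of $\pi_1$ and geometric inequalities in almost positive Ricci curvature*, Ann. Sci. École Norm. Sup. 40 (2007), 675–695.
4. E. Caputo, F. Nobili, T. Rossi, *Comparison estimates on nonsmooth spaces with integrable Ricci lower bounds via localization*, arXiv:2509.22514.
5. G. Carron, I. Mondello, D. Tewodrose, *Limits of manifolds with a Kato bound on the Ricci curvature*, Geom. Topol. 28 (2024), 2635–2745.
6. G. Carron, I. Mondello, D. Tewodrose, *Kato meets Bakry–Émery*, arXiv:2305.07428.
7. D. Cordero-Erausquin, R. McCann, M. Schmuckenschläger, *A Riemannian interpolation inequality à la Borell, Brascamp and Lieb*, Invent. Math. 146 (2001), 219–257.
8. D. Burago, Y. Burago, S. Ivanov, *A Course in Metric Geometry*, Amer. Math. Soc., 2001.
9. N. Gigli, A. Mondino, G. Savaré, *Convergence of pointed non-compact metric measure spaces and stability of Ricci curvature bounds and heat flows*, Proc. London Math. Soc. 111 (2015), 1071–1129.
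10. M. Gromov, *Groups of polynomial growth and expanding maps*, Publ. Math. IHÉS 53 (1981), 53–78.
11. C. Ketterer, *On the geometry of metric measure spaces with variable curvature bounds*, J. Geom. Anal. 27 (2017); arXiv:1506.03279.
12. C. Ketterer, *Stability of metric measure spaces with integral Ricci curvature bounds*, J. Funct. Anal. 281 (2021); arXiv:2006.09458.
13. J. Lott, C. Villani, *Ricci curvature for metric-measure spaces via optimal transport*, Ann. of Math. 169 (2009), 903–991.
14. R. McCann, *Polar factorization of maps on Riemannian manifolds*, Geom. Funct. Anal. 11 (2001), 589–608.
15. S. Ohta, *On the measure contraction property of metric measure spaces*, Comment. Math. Helv. 82 (2007), 805–828.
16. P. Petersen, G. Wei, *Relative volume comparison with integral curvature bounds*, Geom. Funct. Anal. 7 (1997), 1031–1045.
17. C. Rose, P. Stollmann, *Manifolds with Ricci curvature in the Kato class: heat kernel bounds and applications*, arXiv:1804.04094.
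18. K.-T. Sturm, *On the geometry of metric measure spaces. II*, Acta Math. 196 (2006), 133–177.
19. C. Villani, *Optimal Transport: Old and New*, Springer, 2009.
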